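\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{FERROMAGNETIC ORDER IN DISCRETIZED RANDOM-ANISOTROPY HEISENBERG MODELS WITH EXTENDED EXCHANGE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contour argument is used to study a discretized Heisenberg ferromagnet (FM) with infinitely strong random uniaxial anisotropy on a fraction $x$ of the sites of a simple cubic lattice. Spins and axes are taken from the twelve [110] directions, and the exchange has a finite range $R$. For $R=1$, Monte Carlo work has placed a quasi-long-range ordered (QLRO) phase, with no magnetization, between the paramagnet and the ferromagnet. We prove that below the mean-field transition temperature $T_0$ the part of the phase diagram available to such a phase shrinks to zero area as $R$ grows. For almost every $0\le x\le1$ and $T<T_0$ there is true FM order at all sufficiently large finite $R$. For each $x$, including $x=1$, this order reaches to within an explicit inverse power of $R$ of $T_0$. There the easy axis is [111] for $x<1/3$, [110] for $x=1/3$ and [100] for $x>1/3$. For $R=1$ we prove the existence of the [110] FM phase at small $x$ and low $T$, but we do not decide whether QLRO occurs.
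\end{abstract}
\maketitle

\section{INTRODUCTION}

Amorphous alloys of rare earths and transition metals are usually described by the random-anisotropy model of Harris, Plischke and Zuckermann~\cite{HPZ}. Mean-field theory makes this model a ferromagnet (FM), even for infinite anisotropy~\cite{DV}. When the distribution of axes is isotropic, the domain argument of Imry and Ma~\cite{IM}, as adapted by Pelcovits, Pytte and Rudnick~\cite{PPR}, indicates that FM order is lost in three dimensions. Aharony and Pytte~\cite{AP} proposed that it is replaced by quasi-long-range order (QLRO), in which correlations decay slowly and the magnetization vanishes. Mukamel and Grinstein~\cite{MG} argued that with a crystalline anisotropy QLRO could lie between the paramagnet and the ferromagnet.

Such an intermediate phase was reported by Fisch~\cite{Fi} in Monte Carlo simulations of the ${\bf O}_{12}$ model, where spins and axes are restricted to the [110] directions and a fraction $x$ of the sites have infinite anisotropy. For $0<x\le0.5$ he found a wide range of temperatures in which the structure factor diverges as $|{\bf k}|^{-3}$ and there is no FM order. He also obtained indications of [111] and [100] FM phases, which were hard to distinguish from QLRO at the accessible sizes, and suggested that exchange beyond nearest neighbors would help to stabilize QLRO.

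Most later work has dealt with continuous spins. For isotropic axes, Feldman~\cite{Fe} found QLRO in $4-\epsilon$ dimensions and Itakura~\cite{It} found it numerically in three, while two-loop calculations~\cite{LW,TT} suggest that it disappears above three dimensions. Recent simulations~\cite{RDH} find a spin glass for isotropic axes and a ferromagnet for [100] axes. Berzin, Morosov and Sigov~\cite{BMS} have argued that defects with a cubic distribution of axes generate an anisotropy which can restore FM order.

Rigorous results cover only the ends of this problem. Aizenman and Wehr~\cite{AW} showed, for a continuous symmetry and $d\le4$, that there is no long-range order in the variable conjugate to the disorder, and Dario, Harel and Peled~\cite{DHP} gave rates. For a discrete symmetry, the stability of the Ising ferromagnet in a weak random field~\cite{Im,BK} was given a short proof by Ding and Zhuang~\cite{DZ}. That proof has been extended to the whole ordered phase of the Ising model~\cite{DLX}, and to general models at low temperature and weak disorder~\cite{CZLZ}. Crawford~\cite{Cr} proved ordering for an XY model with exchange of long but finite range in a uniaxial random field. None of these results applies to infinite anisotropy on a finite fraction of the sites, at intermediate temperatures.

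Here we study the ${\bf O}_{12}$ model in three dimensions with the range $R$ of the exchange as a parameter. We will prove that for large finite $R$ it has true FM order at almost every concentration and almost every temperature below the mean-field transition. Thus a broad QLRO phase is not a general property of the discretized model. We will also obtain the [111] and [100] phases, and locate the change of easy axis at $x=1/3$.

\section{DISCRETIZED MODEL WITH EXTENDED EXCHANGE}

We use $L\times L\times L$ simple cubic lattices with periodic boundary conditions, where $L$ is a power of 2. Let $\Omega$ be the set of twelve [110] unit vectors, which lie on six axes ${\bf n}_1,\dots,{\bf n}_6$. The disorder variables $\eta_i$ are independent. With probability $1-x$ we have $\eta_i=0$, and ${\bf S}_i$ may be any vector of $\Omega$. With probability $x/6$ we have $\eta_i=a$, and ${\bf S}_i=\pm{\bf n}_a$; such a site is called frozen. The uniform probability measure on the allowed states is denoted by $\nu_{\eta_i}$. The Hamiltonian is
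\begin{equation}
H=-\frac12\sum_{i,j}J_{ij}\,{\bf S}_i\cdot{\bf S}_j\,,
\end{equation}
where $J_{ij}=1/z$ if $0<|i-j|\le R$ and $J_{ij}=0$ otherwise, and $z$ is fixed by $\sum_jJ_{ij}=1$. For $R=1$ this is the model of Ref.~\cite{Fi}, with $6J=1$. The partition function $Z(\eta)$ is the integral of $e^{-H/T}$ over the measures $\nu_{\eta_i}$. The cubic group $G$, of order 48, acts on spins and axes, and preserves the distribution of $\eta$.

We write $\langle~\rangle$ for the thermal average, $[~]$ for the disorder average, and ${\bf M}=L^{-3}\sum_i{\bf S}_i$. The model has FM order if
\begin{equation}
\liminf_{L\to\infty}\,[\langle|{\bf M}|^2\rangle]>0\,,
\end{equation}
that is, if the structure factor has a $\delta$-function at ${\bf k}=0$. In a QLRO phase this limit is zero.

Let $\psi_\eta({\bf h})=\ln\int e^{{\bf h}\cdot{\bf S}}d\nu_\eta$, so that $|\psi_\eta|\le|{\bf h}|$. Its disorder average is $\psi=(1-x)\psi_0+x\psi_{\rm fr}$. In terms of $a_\alpha=|h_\alpha|/\sqrt2$ and $c_\alpha=\cosh a_\alpha$,
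\begin{equation}
\psi_0=\ln\frac{c_1c_2+c_2c_3+c_3c_1}{3}\,,\qquad
\psi_{\rm fr}=\frac16\sum_{\alpha<\beta}\ln(c_\alpha^2+c_\beta^2-1)\,.
\label{psi}
\end{equation}
The mean-field free energy is
\begin{equation}
f({\bf m})=\tfrac12|{\bf m}|^2-T\psi({\bf m}/T)\,.
\end{equation}
We denote its minimum value by $f_*$, the set of its minima by ${\cal M}$, and the distance from ${\bf m}$ to ${\cal M}$ by $d({\bf m})$. Each ${\bf g}\in{\cal M}$ satisfies ${\bf g}=\nabla\psi({\bf g}/T)$, so $|{\bf g}|\le1$.

The average of $({\bf h}\cdot{\bf S})^2$ over $\Omega$ is $|{\bf h}|^2/3$. Hence $\psi=|{\bf h}|^2/6+O(|{\bf h}|^4)$, and the average of $({\bf h}\cdot{\bf S})^{2k}$ is at most $|{\bf h}|^{2k}/3$. Together with Jensen's inequality, this gives
\begin{equation}
e^{\psi}\le e^{\psi_0}\le1+\tfrac13(\cosh|{\bf h}|-1)<e^{|{\bf h}|^2/6}\qquad({\bf h}\ne0)\,.
\label{sub}
\end{equation}
Thus ${\cal M}=\{0\}$ for $T\ge T_0=1/3$, and $0\notin{\cal M}$ for $T<T_0$, whatever the value of $x$. In the units of Ref.~\cite{Fi}, $T_0$ is $2J$, and the QLRO phase reported there lies below it.

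\section{CONTOUR CALCULATION}

In this section $c$ and $C$ are positive numerical constants, which may change from line to line. Suppose that $0<T<T_0$ and that ${\cal M}$ is a single orbit of $G$. Let $\sigma$ be the length of its vectors, and $s$ the least distance between two of them. Let $\mu$ be the smaller of $s^2$ and the minimum of $f-f_*$ over $|{\bf m}|\le1$, $d({\bf m})\ge s/3$. Finally, let $\tau$ be a concave increasing function with $\tau(y)\ge y$ and
\begin{equation}
d({\bf m})^2\le\tau\big(f({\bf m})-f_*\big)\qquad(|{\bf m}|\le1)\,.
\end{equation}
By compactness, $\tau$ can be chosen so that $\tau(y)\to0$ as $y\to0$.

\medskip\noindent{\bf Proposition.} {\it There is a numerical constant $c_0>0$ with the following property. If $\varepsilon>0$ and a power of two $K$ satisfy
\begin{equation}
\varepsilon\le c_0\mu^3/\sigma^4\,,\qquad\tau(\varepsilon/K)\le c_0\varepsilon\,,\qquad KR^{-3/5}\le c_0\varepsilon\,,
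\label{cond}
\end{equation}
then $[\langle d({\bf M})^2\rangle]\le\varepsilon+C\exp(-cR^{9/5})$ for all large $L$.}
\medskip

The proof uses the coarse-graining of Lebowitz and Penrose~\cite{LP}, which has been combined with a Peierls argument for pure systems~\cite{CP,BZ}. The idea of transforming the disorder along with the spins is due to Ding and Zhuang~\cite{DZ}.

Three standard facts are needed. First, a set $A$ containing at most half of the points of an $n\times n\times n$ grid is joined to the rest by at least $|A|^{2/3}$ edges~\cite{BL}. Therefore, if the points carry labels and $P$ edges join unequal labels, the number $D$ of points not carrying the commonest label obeys
\begin{equation}
D\le(2P)^{3/2}\,,\qquad D\le2nP\,.
\label{iso}
\end{equation}
Second, a function of $n$ independent variables, which changes by at most $a$ when one of them is changed, exceeds its mean by $y$ with probability at most $\exp(-2y^2/na^2)$~\cite{Mc}. Third, there are at most $e^{CN}$ connected sets of $N$ lattice points containing a given point.

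We divide the lattice into nested {\it cells}, {\it cubes} and {\it blocks}, of sides $b$, $r$ and $\ell=Kr$. Here $b$ and $r$ are the largest powers of two not exceeding $R^{2/5}$ and $R/3$. For small $c_0$, Eq.~(\ref{cond}) forces $K$ and $R$ to be large, and it gives $\varepsilon\le16c_0s^2$. We take $L\ge16\ell$. Two blocks {\it touch} if they share a vertex, and connectedness refers to this relation. The union of a block $B$ and the 26 blocks touching it is called $B^*$.

Let ${\bf m}_u$ be the average spin in the cell $u$, and let $\bar J_{uv}=b^{-3}\sum_{i\in u,j\in v}J_{ij}$. Then $\sum_v\bar J_{uv}=1$. If $u\ne v$ lie in the same cube or in cubes with a common face, then $\bar J_{uv}\ge c(b/r)^3$. For a union of cells $Y$ we define the excess free energy
\begin{equation}
W(Y)=b^3\sum_{u\subset Y}\big(f({\bf m}_u)-f_*\big)+\frac{b^3}{4}\sum_{u,v\subset Y}\bar J_{uv}|{\bf m}_u-{\bf m}_v|^2\,.
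\end{equation}
A block $B$ is {\it good} if $W(B^*)\le\varepsilon r\ell^2$, and {\it bad} otherwise.

\medskip\noindent{\bf Lemma 1.} {\it For each good block there is a vector $\Theta(B)\in{\cal M}$ such that the average of $|{\bf m}_u-\Theta(B)|^2$ over $B^*$ is at most $\zeta=C\sqrt{c_0}\,\varepsilon$. Good blocks which touch have the same $\Theta$.}

\medskip\noindent{\it Proof.} In each cube $Q$ of $B^*$ choose a cell $u(Q)$ at random, and let ${\bf g}(Q)$ be a point of ${\cal M}$ nearest to ${\bf m}_{u(Q)}$. If ${\bf g}(Q)\ne{\bf g}(Q')$ for cubes with a common face, then one of $d({\bf m}_{u(Q)})$, $d({\bf m}_{u(Q')})$ and $|{\bf m}_{u(Q)}-{\bf m}_{u(Q')}|$ is at least $s/3$. The expected number of such pairs is therefore at most $CW(B^*)/\mu r^3\le C\varepsilon K^2/\mu$. The average over $B^*$ of $|{\bf m}_u-{\bf g}(Q)|^2$, with $u\subset Q$, has expectation at most $C\varepsilon/K+2\tau(\varepsilon/K)$, by the concavity of $\tau$.

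Fix a choice of cells for which both quantities are at most three times their expectations. Let $\Theta(B)$ be the commonest value of ${\bf g}(Q)$. By Eq.~(\ref{iso}), it is taken on all but a fraction $C(\varepsilon/\mu)^{3/2}$ of the cubes. The average in the lemma is thus at most $C\sigma^2(\varepsilon/\mu)^{3/2}+C\tau(\varepsilon/K)\le\zeta$. If $B'$ is good and touches $B$, then $B\subset B'^*$, so $|\Theta(B)-\Theta(B')|\le2\sqrt{27\zeta}<s$. $\square$
\medskip

We set $\Theta=0$ on bad blocks. A {\it contour} is a connected component of the set of bad blocks.

\medskip\noindent{\bf Lemma 2.} {\it For each spin configuration there is a vector $\Theta_\infty$ such that every block $B_0$ satisfies one of the following.

(i) $B_0$ is good and $\Theta(B_0)=\Theta_\infty$.

(ii) There is a union of contours $X$, with $n\ge1$ blocks, contained in a connected set of at most $3n$ blocks which includes $B_0$. On the complement of $X$ there is a function $\theta$ with values in ${\cal M}$, constant on connected components, and equal to $\Theta$ on the blocks touching $X$.}

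\medskip\noindent{\it Proof.} For a contour $\Gamma$ and touching blocks $B,B'$, put $\omega_\Gamma(B,B')=\Theta(B')-\Theta(B)$ if $B$ or $B'$ is in $\Gamma$, and $\omega_\Gamma=0$ otherwise. By Lemma 1, the sum of $\omega_\Gamma$ around three mutually touching blocks is zero, and $\sum_\Gamma\omega_\Gamma$ is the lattice gradient of $\Theta$. Call $\Gamma$ small if it fits in a box of side $L/4$, and large otherwise. Every closed loop in ${\mathbb Z}^3$ decomposes into such triangles. Hence for small $\Gamma$, $\omega_\Gamma$ is the gradient of a function $\theta_\Gamma$ which vanishes outside the smallest box containing $\Gamma$. Put $\theta=\Theta-\sum_{\rm small}\theta_\Gamma$.

If there are large contours, let $X$ be their union. The gradient of $\theta$ vanishes off $X$. Each $\theta_\Gamma$ is constant on a large contour and the blocks touching it, and the constant is zero because the large contour leaves the box of $\Gamma$. So $\theta=\Theta$ on those blocks. A large contour has more than $L/4\ell$ blocks, and can be joined to $B_0$ by $L/2\ell$ more. This gives (ii).

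If there are no large contours, $\theta$ is a constant, which we call $\Theta_\infty$. Then (i) holds unless $B_0$ lies in the box of some $\Gamma$. In that case (ii) holds with $X=\Gamma$, and with $\theta$ replaced by $\theta_\Gamma$ plus a constant. In both cases $\theta$ takes values in ${\cal M}$, since each component of the complement touches $X$. $\square$
\medskip

Next we control the disorder. A {\it labeling} $\gamma$ assigns an element of $G$ to each block, and $\eta^\gamma$ is obtained by applying that element to the axes in the block. An {\it unequal pair} is a pair of blocks with a common face and different labels. We call $\gamma$ an $N$-labeling if some connected set of at most $N$ blocks contains $B_0$ and meets every unequal pair. The following is a version, for many labels, of the multiscale estimate of Fisher, Fr\"ohlich and Spencer~\cite{FFS}.

\medskip\noindent{\bf Lemma 3.} {\it For $\lambda\ge C$, with probability at least $1-e^{-c\lambda^2}$,
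\begin{equation}
T\,|\ln Z(\eta^\gamma)-\ln Z(\eta)|\le C\lambda\ell^{3/2}N
\label{chain}
\end{equation}
for all $N$ and all $N$-labelings. If $0<x\le1/2$, the right side may be divided by $\sqrt{\ln(1/x)}$.}

\medskip\noindent{\it Proof.} Put $F(\gamma)=T\ln Z(\eta^\gamma)$. The exchange field on a spin has length at most 1, so changing one $\eta_i$ changes $F$ by at most 2. Suppose that $\gamma$ and $\gamma'$ differ on $V$ blocks. Given the disorder in the other blocks, $\eta^\gamma$ and $\eta^{\gamma'}$ have the same distribution. Therefore
\begin{equation}
{\rm Prob}\big(|F(\gamma)-F(\gamma')|>y\big)\le2\exp(-y^2/8V\ell^3)\,.
\label{inc}
\end{equation}

An $N$-labeling has at most $6N$ unequal pairs. Divide the lattice into boxes with $2^k$ blocks on a side, and let $\gamma_k$ take the commonest value of $\gamma$ in each box. By Eq.~(\ref{iso}), $\gamma_k$ differs from $\gamma$ on at most $C2^kN$ blocks. Two adjacent boxes with different values of $\gamma_k$ contain at least $c4^k$ unequal pairs. Indeed, either $\gamma\ne\gamma_k$ on a quarter of one box, and Eq.~(\ref{iso}) applies, or half of the $4^k$ lines running through both boxes meet both labels. So $\gamma_k$ has at most $N_k=CN4^{-k}$ unequal pairs of boxes. Once $N_k<1$, or one box fills the lattice, $\gamma_k$ is constant, and $F(\gamma_k)=T\ln Z(\eta)$ by symmetry.

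For $N_k\ge1$ we count the possible $\gamma_k$. A walk of $2N$ steps from $B_0$ covers the connected set, and so meets every unequal pair of boxes. Listed in that order, the pairs are specified by at most $N_k$ displacements, of total length at most $C2^kN_k$ box sides. These pairs and their labels determine $\gamma_k$, unless it is constant. Thus there are at most $\exp[C(k+1)N_k]$ possibilities for $(\gamma_k,\gamma_{k+1})$.

Apply Eq.~(\ref{inc}) to each of them, with $V=C2^kN$ and
\begin{equation}
y=y_k=C\lambda\ell^{3/2}N\sqrt{(k+1)2^{-k}}\,.
\end{equation}
The probability that some increment exceeds $y_k$ is at most $\exp[-\lambda^2(k+1)N_k]$. Since $(k+1)N_k\ge c(k+1+\ln N)$, the sum over $k$ and $N$ is at most $e^{-c\lambda^2}$. Summing the $y_k$ gives Eq.~(\ref{chain}).

For the last statement, put $\Lambda=\ln(1/x)$ and reveal the $\eta_i$ one at a time. Each martingale increment $\xi$ of $F(\gamma)-F(\gamma')$ satisfies $|\xi|\le4$, and $|\xi|\le4x$ when $\eta_i=0$. For $|t|\le\Lambda/8$, Taylor's theorem bounds the conditional mean of $e^{t\xi}$ by $1+Ct^2\sqrt x$. For larger $|t|$ it is at most $e^{4|t|}\le e^{32t^2/\Lambda}$. In both cases it is at most $e^{Ct^2/\Lambda}$, so the exponent in Eq.~(\ref{inc}) may be multiplied by $c\Lambda$. $\square$
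\medskip

\noindent{\it Proof of the Proposition.} Fix $B_0$. Let $\Delta_u$ be the $\ell^1$ distance between the frequencies of the seven values of $\eta$ in the cell $u$ and their probabilities. It is unchanged by any labeling, and $[\Delta_u]\le\sqrt7\,b^{-3/2}$. For a given set of $N$ blocks,
\begin{equation}
b^3\sum_u\Delta_u\le4N\ell^3b^{-3/2}
\label{comp}
\end{equation}
fails with probability at most $\exp(-N\ell^3/2b^3)$. We restrict attention to those $\eta$ for which Eq.~(\ref{comp}) holds for all connected sets containing $B_0$, and Eq.~(\ref{chain}) holds with $\lambda=\ell^{3/2}R^{-3/5}$. The remaining $\eta$ have probability at most $C\exp(-cR^{9/5})$.

Suppose that case (ii) of Lemma 2 occurs. Let $X^+$ be the union of the $B^*$ with $B\subset X$, and let $Y_j$ be the set of sites within maximum-norm distance $8rj$ of $X^+$. Since $R<6r$, all sites outside $Y_j$ which interact with it lie in the layer $Y_{j+1}\setminus Y_j$. The layers with $0\le j<K/8$ are disjoint. They are covered by the sets $B^*$, where $B$ runs over the at most $26n$ good blocks touching $X$. By Lemma 1, for at least one $j$,
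\begin{equation}
b^3\sum_{v\subset Y_{j+1}\setminus Y_j}|{\bf m}_v-\theta(v)|^2\le C\zeta n\ell^3/K=C\zeta nr\ell^2\,.
\label{layer}
\end{equation}
(This choice of a cheap layer is De Giorgi's averaging device.) Because the blocks of $X$ are bad, the set $Y=Y_j$ also satisfies
\begin{equation}
W(Y)\ge\varepsilon nr\ell^2/27\,.
\label{gain}
\end{equation}
We now fix $X$, $\theta$ and $j$, and bound the thermal probability that Eqs.~(\ref{layer}) and (\ref{gain}) both hold. The first involves only spins outside $Y$, and the second only spins inside.

Choose ${\bf g}_0\in{\cal M}$, and for each ${\bf g}\in{\cal M}$ choose an element of $G$ taking ${\bf g}$ to ${\bf g}_0$. Label each block outside $X$ by the element belonging to its value of $\theta$, and label $X$ by the identity. This is a $3n$-labeling $\gamma$. Interacting sites outside $Y$ have the same label. Applying $\gamma$ to the spins and axes outside $Y$ therefore preserves the energy of the bonds outside $Y$.

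Let $H_Y$ be the energy of the remaining bonds. For each cell $u$, $J_{ij}$ is constant on $u\times v$ for all but $C(R/b)^2$ cells $v$. So $J_{ij}$ may be replaced by its cell averages at a cost $C|Y|b/R$, where $|Y|\le125n\ell^3$ is the number of sites. Completing the squares gives
\begin{align}
-H_Y={}&\frac{b^3}{2}\sum_{u\subset Y}|{\bf m}_u|^2+A-\frac{b^3}{4}\sum_{u,v\subset Y}\bar J_{uv}|{\bf m}_u-{\bf m}_v|^2\nonumber\\
&-\frac{b^3}{2}\sum_{u\subset Y,\,v\not\subset Y}\bar J_{uv}|{\bf m}_u-{\bf m}_v|^2+O(|Y|b/R)\,.
\label{energy}
\end{align}
The term $A=\frac12b^3\sum_{u\subset Y,v\not\subset Y}\bar J_{uv}|{\bf m}_v|^2$ is unchanged by $\gamma$. Equation~(\ref{energy}) holds for any vectors ${\bf S}_i$ of length at most 1.

Let $Z_Y$ be the integral of $e^{-H_Y/T}$ over those spins in $Y$ which satisfy Eq.~(\ref{gain}), with the outside spins held fixed. By the exponential Chebyshev inequality with field ${\bf m}/T$, the {\it a priori} probability that ${\bf m}_u={\bf m}$ is at most
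\begin{equation}
\exp\Big\{-\frac{b^3}{T}\Big(f({\bf m})+\tfrac12|{\bf m}|^2-\Delta_u\Big)\Big\}\,.
\end{equation}
Each ${\bf m}_u$ takes at most $(2b^3+1)^3$ values. Dropping the last sum in Eq.~(\ref{energy}), we obtain
\begin{equation}
T\ln Z_Y\le A-|Y|f_*-\varepsilon nr\ell^2/27+E\,.
\label{upper}
\end{equation}
Here $E$ stands for a numerical multiple of $|Y|(b/R+b^{-3}\ln b)+b^3\sum_{u\subset Y}\Delta_u$. By Eq.~(\ref{comp}), $E\le Cn\ell^3R^{-3/5}$.

Let $Z_Y'$ be the unrestricted integral, with disorder $\eta^\gamma$ and the transformed outside spins. We bound it below by the variational principle, using independent spins in the field ${\bf g}_0/T$. Their means are ${\bf p}_i=\nabla\psi_{\eta^\gamma_i}({\bf g}_0/T)$, and
\begin{equation}
T\ln Z'_Y\ge\sum_{i\in Y}\big(T\psi_{\eta_i^\gamma}({\bf g}_0/T)-{\bf g}_0\cdot{\bf p}_i\big)-H_Y({\bf p})\,.
\end{equation}
The averages of ${\bf p}_i$ and $T\psi_{\eta_i^\gamma}$ over a cell $u$ are within $\Delta_u$ of ${\bf g}_0$ and $T\psi({\bf g}_0/T)$. Also $|{\bf g}_0-\gamma{\bf m}_v|=|\theta(v)-{\bf m}_v|$. Equations~(\ref{layer}) and (\ref{energy}) then give
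\begin{equation}
T\ln Z_Y'\ge A-|Y|f_*-C\zeta nr\ell^2-E\,.
\label{lower}
\end{equation}

We compare Eqs.~(\ref{upper}) and (\ref{lower}), and integrate over the outside spins. The thermal probability of our event is at most
\begin{equation}
\frac{Z(\eta^\gamma)}{Z(\eta)}\exp\Big\{-\frac{nr\ell^2}{T}\Big(\frac{\varepsilon}{27}-C\zeta-CKR^{-3/5}\Big)\Big\}\le\exp\Big(-\frac{\varepsilon nr\ell^2}{50T}\Big)\,.
\end{equation}
The last step uses Eqs.~(\ref{cond}) and (\ref{chain}), with $c_0$ small. For each $n$ there are at most $Ke^{Cn}$ choices of $(X,\theta,j)$, while $\varepsilon r\ell^2\ge cK^3R^{12/5}$. Summing over $n$, we find that (i) fails at $B_0$ with averaged probability at most $q=C\exp(-cR^{9/5})$.

The same bound holds at every block. If (i) holds anywhere, then $\Theta_\infty\in{\cal M}$. In that case Lemma 1 bounds $|{\bf M}-\Theta_\infty|^2$ by $27\zeta$ plus four times the fraction of blocks at which (i) fails. If (i) holds nowhere, we use $d({\bf M})^2\le4$. Hence $[\langle d({\bf M})^2\rangle]\le27\zeta+4q$, and $27\zeta\le\varepsilon$. $\square$

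\section{RESULTS FOR THE PHASE DIAGRAM}

Our main result concerns the whole rectangle $0\le x\le1$, $0<T<T_0$.

\medskip\noindent{\bf Theorem 1.} {\it For all $(x,T)$ in this rectangle outside a set of zero area, ${\cal M}$ is a single orbit of nonzero vectors, and
\begin{equation}
\lim_{R\to\infty}\,\limsup_{L\to\infty}\,[\langle d({\bf M})^2\rangle]=0\,.
\label{main}
\end{equation}
In particular, the model has FM order for all $R$ above a finite $R_0(x,T)$. The area of the part of the rectangle without FM order tends to zero as $R\to\infty$.}

\medskip\noindent{\it Proof.} When ${\cal M}$ is one orbit, Eq.~(\ref{cond}) can be met by taking $\varepsilon$ small, then $K$ large, and then $R$ large. This gives Eq.~(\ref{main}), and the statement about the area follows by dominated convergence. It remains to show that ${\cal M}$ is almost always one orbit.

The function
\begin{equation}
-f_*/T=\max_{\bf h}\big\{(1-x)\psi_0+x\psi_{\rm fr}-\tfrac12T|{\bf h}|^2\big\}
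\end{equation}
is convex in $(x,T)$, and is therefore differentiable almost everywhere. At an interior point of differentiability all maximizers give the same value and the same gradient. They therefore share the values of $|{\bf h}|^2$, $\psi_0$ and $\psi_{\rm fr}$. We show that these three numbers determine ${\bf h}$ up to cubic symmetry.

Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $c_\alpha$. By Eq.~(\ref{psi}), $\psi_0$ determines $e_2$. Similarly $\psi_{\rm fr}$ determines $\prod_{\alpha<\beta}(c_\alpha^2+c_\beta^2-1)=\Pi(e_1,e_3)$, where
\begin{equation}
\Pi(y,v)=p\,(e_2^2-2yv)-p^2-v^2\,,\qquad p=y^2-2e_2-1\,.
\end{equation}
Suppose that a second triple, marked by primes, has the same three numbers, and that $e_1\ge e_1'$. Differentiation with respect to $c_\alpha$ verifies the identity
\begin{equation}
a_\alpha^2=2\int_0^\infty\ln\frac{c_\alpha+\cosh t}{1+\cosh t}\,dt\,.
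\end{equation}
Thus $|{\bf h}|=|{\bf h}'|$ requires
\begin{equation}
\int_0^\infty\ln\frac{w^3+e_1w^2+e_2w+e_3}{w^3+e_1'w^2+e_2w+e_3'}\,dt=0\,,\qquad w=\cosh t\,.
\end{equation}
If $e_1=e_1'$, this forces $e_3=e_3'$, and the triples agree up to order. If $e_1>e_1'$, it forces $k\equiv e_1+e_3<e_1'+e_3'$. We show that this second case is impossible.

Along the line $y+v=k$ we have $d\Pi/dy=2y\,\phi(y)$, with
\begin{equation}
\phi=(e_2+1)^2-y^2-3yv+2(e_2+1)v/y\,,\qquad
\phi'=4y-3k-2(e_2+1)k/y^2\,.
\end{equation}
Since $c_\alpha\ge1$, we have $e_3\ge1$ and $e_3\ge e_1-2$. Hence $\phi'<0$ for $0<y\le e_1$. Let $Z_1,Z_2,Z_3$ be the elementary symmetric functions of the numbers $c_\alpha^2-1\ge0$, and put $U=1+Z_1$. Then
\begin{equation}
e_1\phi(e_1)=e_1(U+Z_2)-Ue_3\,,\qquad e_1^2>U\,,\qquad e_3^2=U+Z_2+Z_3\,.
\end{equation}
The inequalities $Z_1Z_2\ge Z_3$ and $Z_2^2\ge Z_1Z_3$ give $(U+Z_2)^2\ge Ue_3^2$. So $\phi(e_1)>0$, and $\phi>0$ on $[e_1',e_1]$. At $y=e_1'$ we have $p\ge2$, so $\Pi$ decreases with $v$ for $v>0$. Therefore
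\begin{equation}
\Pi(e_1,e_3)>\Pi(e_1',k-e_1')>\Pi(e_1',e_3')\,,
\end{equation}
which is a contradiction. $\square$
\medskip

Near the top and bottom of the rectangle we can treat each concentration separately, and identify the easy axis.

\medskip\noindent{\bf Theorem 2.} {\it (a) For each $0\le x\le1$ there is a constant $C_x$ such that
$\limsup_{L}[\langle d({\bf M})^2\rangle]\le\sigma^2/100$ whenever
\begin{equation}
C_xR^{-\rho}\le T_0-T\le1/C_x\,.
\end{equation}
Here $\rho=3/25$ for $x\ne1/3$, and $\rho=1/15$ for $x=1/3$. In this range ${\cal M}$ is a single orbit. It points along [111] for $x<1/3$, along [110] for $x=1/3$, and along [100] for $x>1/3$.

(b) For each $0<x\le1$ and all sufficiently small $T>0$, Eq.~(\ref{main}) holds. The set ${\cal M}$ is an orbit of 24 vectors lying in the coordinate planes. As $T\to0$ it tends to the orbit of ${\bf v}=(3-x,\,3-2x,\,0)/3\sqrt2$.}

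\medskip\noindent{\it Proof.} (a) Put $t=T_0-T$. By Eq.~(\ref{sub}), for small $t$ the function $f$ is bounded below by a positive constant outside any fixed neighborhood of the origin. Inside it, write ${\bf h}=\sqrt w\,{\bf e}$ with $|{\bf e}|=1$, and define
\begin{equation}
P_4=\sum_{\alpha<\beta}{\rm e}_\alpha^2{\rm e}_\beta^2\,,\qquad P_6={\rm e}_1^2{\rm e}_2^2{\rm e}_3^2\,.
\end{equation}
The fourth and sixth moments of ${\bf e}\cdot{\bf S}$ over $\Omega$ are $M_4=(1+P_4)/6$ and $M_6=(2+9P_4-39P_6)/24$. Expanding $\psi_0$ in cumulants and $\psi_{\rm fr}$ by the series for $\ln\cosh$, we find
\begin{align}
-f(T{\bf h})/T&=\tfrac12tw-A_4w^2+A_6w^3+O(w^4)\,,\label{landau}\\
A_4&=\frac{1+x-(1-3x)P_4}{144}\,,\label{quartic}\\
A_6&=(1-x)\frac{M_6-5M_4+10/9}{720}+\frac{xM_6}{45}\,.
\end{align}
Since $0\le P_4\le1/3$, $A_4$ is positive. So Eq.~(\ref{landau}) is strictly concave in $w$ for small $w$. Its maximum lies at $w_{\bf e}=t/4A_4+O(t^2)$, and has the value
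\begin{equation}
\frac{t^2}{16A_4}+\frac{t^3A_6}{(4A_4)^3}+O(t^4)\,.
\end{equation}
These expansions are analytic in ${\bf e}$.

For $x<1/3$ the leading term is largest where $P_4$ is largest, along [111]. For $x>1/3$ it is largest where $P_4=0$, along [100]. Both extrema are nondegenerate. For $x=1/3$ the leading term is isotropic, and $A_6$ equals a constant plus $(61P_4-351P_6)/25920$. Now
\begin{equation}
\tfrac{61}{4}-(61P_4-351P_6)=\tfrac{61}{4}(1-4P_4+9P_6)+\tfrac{855}{4}P_6\,,
\end{equation}
and $1-4P_4+9P_6\ge0$ by Schur's inequality. The maximum is therefore attained only along [110]. At angles $\delta$ within the coordinate plane and $\delta'$ out of it, the left side is $61\delta^2+\frac{229}{4}\delta'^2$ to second order, so this maximum is also nondegenerate.

In each case there is, for small $t$, exactly one minimum of $f$ near each easy direction. By symmetry it lies on that direction. Thus ${\cal M}$ is one orbit, with $s\ge\sigma$ and $\sigma^2$ of order $t$. If $\delta$ is the angle from ${\bf e}$ to the nearest easy direction, then with constants depending on $x$,
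\begin{equation}
f-f_*\ge c\big[(w-w_{\bf e})^2+t^{k}\delta^2\big]\ge\kappa\,d^2\,,\qquad\kappa=c\,t^{k-1}\,.
\end{equation}
Here $k=2$ for $x\ne1/3$, and $k=3$ for $x=1/3$. We may therefore take $\tau(y)=y/\kappa$, and $\mu\ge\kappa\sigma^2/9$. Equation~(\ref{cond}) holds with $\varepsilon$ a small multiple of $\kappa^3\sigma^2$ and $K$ a large multiple of $1/\kappa$, provided that $R^{3/5}\ge C\kappa^{-4}\sigma^{-2}$. The right side is of order $t^{-5}$ for $k=2$ and $t^{-9}$ for $k=3$, which gives the stated exponents.

(b) As $T\to0$, $T\psi({\bf m}/T)$ converges uniformly to $(1-x)\max_{\Omega}{\bf m}\cdot{\bf S}+(x/6)\sum_a|{\bf m}\cdot{\bf n}_a|$. For $m_1\ge m_2\ge|m_3|$ this equals ${\bf v}\cdot{\bf m}$. So the minima of the limiting $f$ are the orbit of ${\bf v}$. For $x>0$ no axis is perpendicular to ${\bf v}$, and only one state of $\Omega$ maximizes ${\bf v}\cdot{\bf S}$. Near ${\bf v}$ the Hessian of $T\psi({\bf m}/T)$ is therefore exponentially small in $1/T$. Hence $f$ has exactly one minimum there, and by symmetry it has $m_3=0$. The Proposition now applies. $\square$
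\medskip

The same contours establish the low-temperature phase seen in the nearest-neighbor simulations. This result is close in spirit to Refs.~\cite{DZ,CZLZ}, except that the disorder is dilute rather than weak.

\medskip\noindent{\bf Theorem 3.} {\it Let $R=1$. Then $\limsup_L[\langle{\rm dist}({\bf M},\Omega)^2\rangle]$ tends to zero as $x$ and $T$ tend to zero.}

\medskip\noindent{\it Proof.} Take the blocks to be single sites. Call a site $B$ good if the 27 spins in $B^*$ are equal, and let $\Theta(B)$ be their value. Lemma 2 holds with $\Omega$ in place of ${\cal M}$. In case (ii), $X$ contains at least $n/27$ bonds joining unequal spins, and each costs an energy of at least $1/12$.

Apply $\gamma$ outside $X$, as before. Inside $X$ set each spin equal to ${\bf g}_0$, or to a fixed allowed state if it is frozen. This map is at most $12^n$-to-one. It lowers the energy by at least $n/324-2n_{\rm fr}$, where $n_{\rm fr}$ is the number of frozen sites in $X$.

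A given set of $N$ sites has more than $N/6000$ frozen sites with probability at most $2^Nx^{N/6000}$. So with probability tending to 1 as $x\to0$, we have $n_{\rm fr}\le n/2000$ for every possible $X$. Lemma 3, with $\lambda=(\ln1/x)^{1/4}$, likewise bounds the left side of Eq.~(\ref{chain}) by $n/1000$. Case (ii) then has thermal probability at most $\sum_{n\ge1}e^{Cn-n/1000T}$, which vanishes as $T\to0$. The last paragraph of Sec.~III, with $\zeta=0$, completes the proof. $\square$

\section{DISCUSSION}

In all of these results $R$ is held fixed while $L\to\infty$, so they concern three-dimensional models with finite-range interactions. The dimension enters through Lemma 3, where the sum of the $y_k$ converges. Theorems 1 and 2 do not require the temperature to be low or the frozen sites to be dilute. In particular, when the range is long enough the model with $x=1$ is a true ferromagnet just below $T_0$, and also at low temperature, where its magnetization is close to a [210] direction.

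Two features of the simulations of Ref.~\cite{Fi} have exact counterparts here. The transition temperature there depends only weakly on $x$, and $T_0$ does not depend on it at all. The effective cubic anisotropy there favors [111] at small $x$ and [100] near $x=0.5$, and nearly vanishes around $x=0.25$. Equation~(\ref{quartic}) shows why. The fourth moment $M_4$ enters with weight $1/24$ at a free site and $-1/12$ at a frozen one, and the two contributions cancel at $x=1/3$.

The $|{\bf k}|^{-3}$ behavior was thus observed close to a point where the leading anisotropy is compensated. Domain walls are very broad near such a point. This suggests that the observed behavior may be a crossover to FM order on scales larger than $L=64$, but we have not proved this. Our values of $R_0$ are large, and the existence of QLRO at intermediate temperatures for $R=1$ remains open. We also cannot exclude, at fixed $R$, a thin phase without magnetization next to $T_0$ or next to the lines where different orbits coexist. We have not treated $T\ge T_0$, and the exponents in Theorem 2 are probably not optimal. The proof requires ${\cal M}$ to be finite, so it says nothing about the isotropic model.

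\section{CONCLUSION}

We have used a contour argument to study the ${\bf O}_{12}$ random-anisotropy model in three dimensions, with exchange of finite range $R$. For almost every concentration and almost every temperature below $T_0$, the model has true FM order once $R$ is large enough. The area left for a QLRO phase in this region therefore tends to zero. At each concentration, the order extends to within an inverse power of $R$ of $T_0$, where the easy axis changes from [111] to [100] at $x=1/3$. For nearest-neighbor exchange we have established the [110] FM phase at small $x$ and low temperature.

\end{document}
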